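\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{On factorials modulo $p$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-zero residue class modulo a large prime $p$ is a product of five factorials $n_1!\cdots n_5!$ with all $n_i\leqslant p^{40/41+\eps}$, and that three such factorials suffice for almost all classes. The number of factors needed to represent every class had stood at seven since 2004. The arguments may be taken from any interval of this length, and we obtain an asymptotic formula for the number of representations by five factorials. We also prove that the factorials on any interval of length $N\leqslant p^{\eps^2/3}$ occupy $\gg_\eps N^{1-\eps}$ residue classes. Thus, for $N=p^{o(1)}$, the conjectured exponent $1$ is attained for every prime and every position of the interval.
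\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a prime $p$, Wilson's theorem gives the reflection formula
$$n!\,(p-1-n)!\equiv(-1)^{n+1}\pmod p.$$
In most other respects the residues of $1!,2!,\dots,(p-1)!$ look like a random sample. Accordingly, the set $\A(p)$ of these residues is conjectured to have $(1-1/e+o(1))p$ elements (see \cite{CVZ} and \cite[F11]{Guy}). Much less is known. Grebennikov, Sagdeev, Semchankau and Vasilevskii \cite{GSSV} proved that $|\A(p)|\geqslant(\sqrt2+o(1))\sqrt p$.

We are interested in factorials whose arguments are confined to an interval. In all that follows, $L\geqslant0$ and $N\geqslant2$ are integers with $L+N<p$, and
$$\I:=\{L+1,\dots,L+N\},\qquad \A_N:=\{n!\bmod p: n\in\I\}.$$
The random model predicts that $|\A_N|$ has order $N$, while the identity $n=n!/(n-1)!$ only gives $|\A_N|\gg N^{1/2}$. It is shown in \cite{GSSV} that $|\A_N|\geqslant(1+o(1))\sqrt p$ as soon as $N>p^{7/8+\eps}$. An exponent above $1/2$ that is valid for all $N$ was recently found by Hu \cite{Hu1,Hu2}.

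\begin{theorem*}[\bf Hu]
$$|\A_N|\gg N^{8/15}.$$
\end{theorem*}

Hu turns the relation between three consecutive factorials into incidences between $|\A_N|^2$ points and $|\A_N|^2$ lines. If one inserts into this argument the sharp incidence bound over $\F_p$, proved since then by Lewko \cite{Lewko} (see also \cite{MX}), the exponent becomes $6/11$. Our first result shows that the exponent tends to $1$ as $\log N/\log p$ tends to zero.

\begin{theorem}\label{thm:values}
For every integer $k\geqslant2$ there is $c_k>0$ such that, whenever $N\leqslant c_kp^{1/(k^2-1)}$,
$$|\A_N|\gg_k\Big(\frac{N}{\log N}\Big)^{k/(k+1)}$$
uniformly in $L$. For $L=0$ the same bound holds whenever $N<p^{1/k}$.
\end{theorem}

The choice $k=\lceil1/\eps\rceil$ gives the following.

\begin{corollary}
If $0<\eps\leqslant1/2$ and $N\leqslant p^{\eps^2/3}$, then $|\A_N|\gg_\eps N^{1-\eps}$.
\end{corollary}

For the proof, we join $(n-1)!$ to $n!$ by an edge labelled $n$. A short cycle in this graph is a multiplicative relation between its labels. All such relations can be lifted to one number field, and there we find $\gg N/\log N$ multiplicatively independent labels. The corresponding edges form a graph without short cycles, which must have many vertices.

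Our second subject is the representation of residues by products of factorials. The reflection formula writes every non-zero class as a product of three factorials, but it uses arguments comparable with $p$. The problem becomes harder if all arguments are required to be $o(p)$. It was treated in \cite{GLS}.

\begin{theorem*}[\bf Garaev, Luca, and Shparlinski]
For $\eps>0$ and large $p$, each $a\in\F_p^*$ is congruent to a product $n_1!\cdots n_7!$ in which all $n_i\leqslant p^{11/12+\eps}$.
\end{theorem*}

The range was refined by Garc\'ia \cite{Garcia} and by Garaev and Hern\'andez \cite{GH}, and the exponent $11/12$ was lowered to $6/7$ in \cite{GSSV}. All these results use seven factors, and the authors of \cite{GSSV} point out that even six had resisted for two decades. We show that five are enough.

\begin{theorem}\label{thm:five}
Put
$$\theta_5:=\frac{40}{41},\qquad\theta_6:=\frac{22}{25},\qquad\theta_7:=\frac{17}{21},\qquad\theta_k:=\frac12+\frac2k\quad(k\geqslant8).$$
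Let $k\geqslant5$, $\eps>0$ and $N\geqslant p^{\theta_k+\eps}$. Then, for every $a\in\F_p^*$, the number of solutions of
$$n_1!\cdots n_k!\equiv a\pmod p,\qquad n_1,\dots,n_k\in\I,$$
is equal to
$$\frac{N^k}{p-1}\big(1+O_{k,\eps}(p^{-\eps})\big).$$
\end{theorem}

\begin{corollary}
For $\eps>0$ and large $p$, each $a\in\F_p^*$ is congruent to a product $n_1!\cdots n_5!$ in which all $n_i\leqslant p^{40/41+\eps}$.
\end{corollary}

Since $17/21<6/7$, Theorem \ref{thm:five} also improves the range for seven factors. The same estimates say something about fewer than five factors.

\begin{theorem}\label{thm:three}
If $N\geqslant p^{22/25+\eps}$, then $|\A_N\A_N\A_N|=p+O_\eps(p^{1-\eps})$. For every $N$,
$$|\A_N\A_N|\gg N^{8/7}p^{-2/7}(\log p)^{-3}.$$
\end{theorem}

For $N=p^{1-o(1)}$ the last bound is $p^{6/7-o(1)}$. The previous bound for long intervals with $N=o(p)$ was $|\A_N\A_N|\gg p^{3/4}$ (see \cite{GP}).

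The proof in \cite{GLS} combines a fourth moment estimate for the sums $S(\chi)=\sum_{n\in\I}\chi(n!)$ with a bound for the individual sums. For $N$ close to $p$, the fourth moment loses a factor $p^{1/4}$ and each further factorial gains $p^{1/8}$, so six factors just fail. We use the shifting argument of \cite{GLS} in a different way: we count the characters with $|S(\chi)|\geqslant\eta N$ separately for each $\eta$, with shifts of length about $\eta^{-2}$. This leads to the curves
$$(x+1)\cdots(x+i)=(y+1)\cdots(y+j),\qquad i,j\ll\eta^{-2},$$
which also appear in \cite{GLS,GH,GSSV}. Estimates of Weil type for these curves then give six factors and just fail for five. However, the decisive curves have degree above $p^{1/4}$. In that range the method of St\"ohr and Voloch \cite{StV} is stronger than Weil's bound, and it supplies the missing saving.

We do not reach four factors, and Theorem \ref{thm:values} gives nothing new about the whole set $\A(p)$. The conjecture on $|\A(p)|$ remains open.

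Section 2 fixes the notation and collects three simple lemmas. We count points on the above curves in Section 3 and deduce bounds for the sums $S(\chi)$ in Section 4. Section 5 deals with multiplicative relations between shifted numbers. Theorem \ref{thm:values} is proved in Section 6, and Theorems \ref{thm:five} and \ref{thm:three} in Section 7.

\section{Conventions and Preliminary Results}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|\leqslant CY$ for a constant $C$. This constant may depend on the parameters shown in a subscript, but never on $p$, $L$ or $N$. We regard $\I$ as a subset of $\F_p$ when convenient. For $A,B\subseteq\F_p$ we put $AB:=\{ab:a\in A,\ b\in B\}$.

The letter $\chi$ stands for a multiplicative character modulo $p$, and $\chi_0$ is the principal character. Put
$$S(\chi):=\sum_{n\in\I}\chi(n!),\qquad P_j(x):=(x+1)\cdots(x+j),$$
so that $(n+j)!=n!\,P_j(n)$. We write $e_p(t):=e^{2\pi it/p}$. The indicator function of any interval $\mathcal J\subseteq\F_p$ has a Fourier expansion
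\begin{equation}\label{eq:fourier}
1_{\mathcal J}(x)=\sum_{b\in\F_p}w_b\,e_p(bx),\qquad\text{where } w_0=\frac{|\mathcal J|}{p}\ \text{ and }\ \sum_{b\in\F_p}|w_b|\ll\log p.
\end{equation}

The first lemma is the classical Moore bound.

\begin{lemma}\label{lem:moore}
A graph on $v$ vertices with no cycle of length at most $2k$ has at most $v^{1+1/k}+v$ edges.
\end{lemma}
\begin{proof}
Suppose that there are more edges. Delete, one at a time, vertices of degree at most $v^{1/k}+1$. Some edges survive, and we are left with a subgraph in which all degrees exceed $v^{1/k}+1$. From any of its vertices there start more than $v$ non-backtracking walks of length $k$. Two of them have the same endpoint, and their union contains a cycle of length at most $2k$.
\end{proof}

The second lemma is contained in \cite{GLS}. We include the short proof.

\begin{lemma}\label{lem:second}
We have $\sum_\chi|S(\chi)|^2\ll pN^{3/2}$.
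\end{lemma}
\begin{proof}
The sum equals $(p-1)E$, where $E$ is the number of pairs $(m,n)\in\I^2$ with $m!\equiv n!\pmod p$. Put $M:=\lceil\sqrt N\rceil$ and cut $\I$ into at most $M$ intervals with at most $M$ elements each. By the Cauchy--Schwarz inequality, $E$ is at most $M$ times the number of such pairs with $m$ and $n$ in the same piece. If $m-n=j>0$, then $P_j(n)\equiv1\pmod p$, which leaves at most $j$ values of $n$. Hence
$$E\leqslant M\Big(N+2\sum_{j<M}j\Big)\ll N^{3/2}.\qedhere$$
\end{proof}

For an integer $H$ with $2\leqslant H\leqslant N$, define
$$W_H(\chi):=\sum_{j=1}^{H-1}\Big(1-\frac jH\Big)\sum_{n=L+1}^{L+N-j}\chi(P_j(n)).$$
The third lemma is a form of van der Corput's inequality.

\begin{lemma}\label{lem:vdc}
If $2\leqslant H\leqslant N$ and $|S(\chi)|^2\geqslant4N^2/H$, then $|W_H(\chi)|\geqslant N/2$.
\end{lemma}
\begin{proof}
Let $z_n:=\chi(n!)$ for $n\in\I$, and $z_n:=0$ for all other integers $n$. Then
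$$HS(\chi)=\sum_{m\in\Z}\sum_{h=1}^Hz_{m+h},$$
and fewer than $2N$ values of $m$ contribute. The Cauchy--Schwarz inequality gives
$$H^2|S(\chi)|^2\leqslant2N\sum_{m\in\Z}\Big|\sum_{h=1}^Hz_{m+h}\Big|^2=2NH\big(N+2\operatorname{Re}W_H(\chi)\big).$$
The left side is at least $4N^2H$, so $\operatorname{Re}W_H(\chi)\geqslant N/2$.
\end{proof}

\section{On the curves $P_i(x)=P_j(y)$}

For $2\leqslant H\leqslant N$, let
$$U(H):=\#\{(i,j,x,y):\ 1\leqslant i,j<H,\ \ x,y\in\I,\ \ P_i(x)\equiv P_j(y)\ (\bmod\ p)\}.$$
The aim of this section is the following pair of estimates.

\begin{lemma}\label{lem:U}
We have
\begin{align}
U(H)&\ll H^2N\log p+H^4\sqrt p\,(\log p)^2,\label{eq:U1}\\
U(H)&\ll H^2p\log p+H^{10/3}p^{2/3}.\label{eq:U2}
\end{align}
\end{lemma}

The proof comes after two auxiliary lemmas. For $f\in\F_p[x,y]$, let $Z(f)$ be the set of zeros of $f$ in $\F_p^2$. We need three known results. The first is Weil's bound, in the form that allows singular curves \cite{AP}.

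\begin{theorem*}[\bf Weil, Aubry--Perret]
If $f\in\F_p[x,y]$ is absolutely irreducible of degree $d$, then $|Z(f)|=p+O(d^2\sqrt p)$.
\end{theorem*}

The second is \cite[Theorem (i)]{Voloch}, obtained by the method of \cite{StV}. Here it matters that the field is prime. We apply it to the components of a reducible curve, as is done in \cite{ShV}.

\begin{theorem*}[\bf St\"ohr--Voloch, Voloch]
If $f\in\F_p[x,y]$ is absolutely irreducible of degree $d$ and $p^{1/4}<d<p$, then $|Z(f)|\ll d^{4/3}p^{2/3}$.
\end{theorem*}

The third comes from \cite{Bombieri,CS}; see also \cite[Lemma 1]{GH}.

\begin{theorem*}[\bf Bombieri, Chalk--Smith]
If $f\in\F_p[x,y]$ has degree $d\geqslant2$ and no linear factor, then for all $(b_1,b_2)\in\F_p^2\setminus\{(0,0)\}$,
$$\sum_{(x,y)\in Z(f)}e_p(b_1x+b_2y)\ll d^2\sqrt p.$$
\end{theorem*}

\begin{lemma}\label{lem:irreducible}
Let $f\in\F_p[x,y]$ be irreducible over $\F_p$, of degree $d$ with $1\leqslant d<p$. Then
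$$|Z(f)\cap\I^2|\ll N+d^2\sqrt p\,(\log p)^2\qquad\text{and}\qquad|Z(f)|\ll p+d^{4/3}p^{2/3}.$$
\end{lemma}
\begin{proof}
A line has $p$ points, and at most $N$ of them lie in $\I^2$. So let $d\geqslant2$.

If $f$ is not absolutely irreducible, then it splits over $\overline{\F}_p$ into at least two distinct conjugate factors, and every point of $Z(f)$ is a zero of all of them. B\'ezout's theorem gives $|Z(f)|\leqslant d^2\leqslant d^{4/3}p^{2/3}$, and both bounds follow.

Now let $f$ be absolutely irreducible. The second bound follows from Weil's theorem if $d\leqslant p^{1/4}$, and from Voloch's theorem otherwise. For the first bound, expand $1_\I(x)1_\I(y)$ by \eqref{eq:fourier}, sum over $(x,y)\in Z(f)$, and apply the Bombieri--Chalk--Smith theorem to the non-zero frequencies. We obtain
$$|Z(f)\cap\I^2|=\frac{N^2}{p^2}|Z(f)|+O\big(d^2\sqrt p\,(\log p)^2\big).$$
By Weil's theorem, the first term is at most $N+O(d^2\sqrt p)$.
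\end{proof}

In \cite{GSSV} the degrees $i$ and $j$ are taken to be prime, so that irreducibility can be proved. We need all degrees, and the following crude bound on the number of components is enough.

\begin{lemma}\label{lem:components}
For $1\leqslant i,j<p$, the polynomial $P_i(x)-P_j(y)$ has at most $\gcd(i,j)$ irreducible factors in $\F_p[x,y]$.
\end{lemma}
\begin{proof}
Put $g:=\gcd(i,j)$. Give $x$ the weight $j$ and $y$ the weight $i$. The part of highest weight of our polynomial is
$$x^i-y^j=\prod_{\zeta\in\overline{\F}_p,\ \zeta^g=1}\big(x^{i/g}-\zeta y^{j/g}\big).$$
These $g$ binomials are irreducible over $\overline{\F}_p$, because $i/g$ and $j/g$ are coprime. The part of highest weight of a product is the product of the corresponding parts of the factors, and this part is non-constant for a non-constant polynomial. So there are at most $g$ factors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:U}]
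Fix $i,j<H$ and apply Lemma \ref{lem:irreducible} to each irreducible factor of $P_i(x)-P_j(y)$. There are at most $\gcd(i,j)$ factors, and the sum of their degrees is less than $H$. Hence the number of zeros in $\I^2$ is
$$\ll\min\big\{\gcd(i,j)N+H^2\sqrt p\,(\log p)^2,\ \ \gcd(i,j)\,p+H^{4/3}p^{2/3}\big\}.$$
It remains to sum over $i$ and $j$, using
$$\sum_{i,j<H}\gcd(i,j)\leqslant\sum_{g<H}g\,(H/g)^2\ll H^2\log p.\qedhere$$
\end{proof}

\section{On large values of the sums $S(\chi)$}

For $0<\eta\leqslant1$, let $V(\eta)$ be the number of characters $\chi\neq\chi_0$ with $|S(\chi)|\geqslant\eta N$. The next lemma is the main step towards Theorem \ref{thm:five}.

\begin{lemma}\label{lem:large}
For $0<\eta\leqslant1$,
\begin{align}
V(\eta)&\ll\eta^{-2}\,pN^{-1/2},\label{eq:V2}\\
V(\eta)&\ll\eta^{-20/3}\,p^{5/3}N^{-2}(\log p)^2,\label{eq:VSV}\\
V(\eta)&\ll\eta^{-8}\,p^{3/2}N^{-2}(\log p)^2.\label{eq:V8}
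\end{align}
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:second}. For the other two we may assume that $V(\eta)>0$. Put $H:=\lceil4\eta^{-2}\rceil$, so that $4\leqslant H\leqslant5\eta^{-2}$. If $H>N$, the right sides of \eqref{eq:VSV} and \eqref{eq:V8} are $\gg p$, and there is nothing to prove. So let $H\leqslant N$.

By Lemma \ref{lem:vdc}, each character counted by $V(\eta)$ satisfies $|W_H(\chi)|\geqslant N/2$. The weights in $W_H$ lie in $[0,1]$, so the orthogonality of characters gives
\begin{equation}\label{eq:VU}
V(\eta)\leqslant\frac4{N^2}\sum_\chi|W_H(\chi)|^2\leqslant\frac{4p}{N^2}\,U(H).
\end{equation}

We also use the following bound (see \cite[Chapter II]{Schmidt}).

\begin{theorem*}[\bf Weil]
If $\chi\neq\chi_0$ and $P\in\F_p[x]$ has degree $j\geqslant1$ and no multiple roots, then for every $b\in\F_p$,
$$\Big|\sum_{x\in\F_p}\chi(P(x))e_p(bx)\Big|\leqslant j\sqrt p.$$
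\end{theorem*}

Together with \eqref{eq:fourier}, it shows that the sum of $\chi(P_j(n))$ over an interval in $\F_p$ is $O(j\sqrt p\log p)$. Thus $W_H(\chi)\ll H^2\sqrt p\log p$ for all $\chi\neq\chi_0$. As $V(\eta)>0$, we conclude that
\begin{equation}\label{eq:NH}
N\ll H^2\sqrt p\log p.
\end{equation}
Therefore the first term in \eqref{eq:U1} is absorbed by the second, and \eqref{eq:VU} becomes
$$V(\eta)\ll H^4p^{3/2}N^{-2}(\log p)^2.$$
This is \eqref{eq:V8}. If $H\leqslant p^{1/4}$, then $H^4p^{3/2}\leqslant H^{10/3}p^{5/3}$, so \eqref{eq:VSV} holds as well. If $H>p^{1/4}$, then $H^2p\leqslant H^{10/3}p^{2/3}$, and \eqref{eq:U2} gives $U(H)\ll H^{10/3}p^{2/3}\log p$. Substituting this into \eqref{eq:VU} yields \eqref{eq:VSV}.
\end{proof}

Inequality \eqref{eq:NH} is trivially true when $H>N$. Hence it holds whenever $V(\eta)>0$, and we recover the individual bound of \cite{GLS}:
\begin{equation}\label{eq:individual}
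|S(\chi)|\ll N^{3/4}p^{1/8}(\log p)^{1/4}\qquad(\chi\neq\chi_0).
\end{equation}

We now pass to the moments
$$M_k:=\sum_{\chi\neq\chi_0}\Big|\frac{S(\chi)}{N}\Big|^k.$$

\begin{lemma}\label{lem:moments}
For $4\leqslant k\leqslant8$ we have $M_k\ll B_k(\log p)^3$, where
$$B_4:=\frac{p^{9/7}}{N^{8/7}},\qquad B_5:=\frac{p^{10/7}}{N^{41/28}},\qquad B_6:=\frac{p^{11/7}}{N^{25/14}},\qquad B_7:=\frac{p^{17/12}}{N^{7/4}},\qquad B_8:=\frac{p^{3/2}}{N^2}.$$
For $k>8$ we have $M_k\ll_kp^{(k+4)/8}N^{-k/4}(\log p)^k$.
\end{lemma}
\begin{proof}
We claim that, for $4\leqslant k\leqslant8$ and $0<\eta\leqslant1$,
\begin{equation}\label{eq:weak}
V(\eta)\ll\eta^{-k}B_k(\log p)^2.
\end{equation}
Let $0\leqslant\lambda\leqslant1$. Raise \eqref{eq:V2} to the power $\lambda$ and \eqref{eq:VSV} to the power $1-\lambda$, and multiply:
$$V(\eta)\ll\eta^{-(20-14\lambda)/3}\,p^{(5-2\lambda)/3}N^{-2+3\lambda/2}(\log p)^2.$$
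The values $\lambda=4/7$, $5/14$ and $1/7$ give \eqref{eq:weak} for $k=4$, $5$ and $6$. For $k=7$, combine \eqref{eq:V2} and \eqref{eq:V8} with the powers $1/6$ and $5/6$. For $k=8$, the claim is \eqref{eq:V8}.

Let $t$ be an integer with $1\leqslant t\leqslant\lceil\log_2p\rceil$. By \eqref{eq:weak}, the characters with $2^{-t}<|S(\chi)|/N\leqslant2^{1-t}$ contribute at most $2^{k(1-t)}V(2^{-t})\ll B_k(\log p)^2$ to $M_k$. The characters not covered by these ranges satisfy $|S(\chi)|/N\leqslant1/p$ and contribute at most $p^{1-k}\leqslant B_k$. Summing over $t$ proves the first statement.

For $k>8$, bound $k-8$ of the factors $|S(\chi)|/N$ by \eqref{eq:individual} and use the estimate for $M_8$.
\end{proof}

\section{Properties of shifted numbers $\alpha+n$}

The first lemma of this section transfers short multiplicative relations from $\F_p$ to a number field. The argument with resultants is due to Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS}.

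\begin{lemma}\label{lem:lift}
For each $k\geqslant2$ there is $c_k>0$ with the following property. If $N\leqslant c_kp^{1/(k^2-1)}$, then for every $L$ there is an algebraic number $\alpha$ of degree less than $k$ such that
\begin{equation}\label{eq:lift}
\prod_{i=1}^s(L+u_i)\equiv\prod_{i=1}^s(L+v_i)\pmod p\quad\Longrightarrow\quad\prod_{i=1}^s(\alpha+u_i)=\prod_{i=1}^s(\alpha+v_i)
\end{equation}
for all $1\leqslant s\leqslant k$ and all $u_i,v_i\in\{1,\dots,N\}$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of non-zero polynomials
$$F(z)=\prod_{i=1}^s(z+u_i)-\prod_{i=1}^s(z+v_i)\in\Z[z],$$
with $s,u_i,v_i$ as above, for which $p\mid F(L)$. We need a common root of these polynomials. If $\mathcal F$ is empty, take $\alpha=0$.

Every $F\in\mathcal F$ has degree less than $k$, and the coefficients of both $F(z)$ and $F(Nz)$ are at most $(2N)^k$ in absolute value. For small $c_k$ this is less than $p$, since $k\leqslant k^2-1$. So $F$ is non-zero modulo $p$, and hence non-constant.

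Fix $F_0\in\mathcal F$. It has a non-constant irreducible factor $f\in\Z[z]$ with $p\mid f(L)$. The polynomial $f(Nz)$ divides $F_0(Nz)$ in $\Z[z]$, so its Mahler measure does not exceed that of $F_0(Nz)$. Therefore its coefficients are $O_k(N^k)$.

Let $F\in\mathcal F$ be arbitrary, and put $d:=\deg f$, $e:=\deg F$. The Sylvester determinant gives
$$N^{de}\Res(f,F)=\Res\big(f(Nz),F(Nz)\big)\ll_kN^{k(d+e)}.$$
Since $k(d+e)-de=k^2-(k-d)(k-e)\leqslant k^2-1$, we get $|\Res(f,F)|<p$ if $c_k$ is small enough. On the other hand, $p$ divides this resultant, because $f$ and $F$ have the common root $L$ modulo $p$. Thus $\Res(f,F)=0$, and $f$ divides $F$. Any root of $f$ can serve as $\alpha$.
\end{proof}

Non-zero numbers $\beta_1,\dots,\beta_r$ are \emph{multiplicatively independent} if $\beta_1^{e_1}\cdots\beta_r^{e_r}=1$ with integers $e_i$ forces all $e_i$ to vanish. For a fixed algebraic irrational $\alpha$, Cassels \cite{Cassels} showed that many of the numbers $\alpha+n$ are multiplicatively independent. Our $\alpha$ varies with $p$ and $L$, so we need a statement that depends only on its degree. We use Erd\H{o}s's device of discarding, for each small prime, the term divisible by its highest power (see \cite{ES}).

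\begin{lemma}\label{lem:independent}
Let $\alpha$ be an algebraic number of degree $d$, and let $N$ be sufficiently large in terms of $d$. Then there is a set $X\subseteq\{1,\dots,N\}$ with $|X|\gg_dN/\log N$ such that the numbers $\alpha+n$, $n\in X$, are non-zero and multiplicatively independent.
\end{lemma}
\begin{proof}
Let $K:=\Q(\alpha)$. We write $\Nm$ for the norm from $K$ to $\Q$, and $v_\q$ for the valuation at a prime ideal $\q$ of $K$. Let $T>1$ be a constant depending only on $d$, to be chosen below.

Discard the integers $n$ with $|\sigma(\alpha)+n|<1$ for some embedding $\sigma:K\to\C$. There are at most $2d$ of them. Call a remaining $n\in\{1,\dots,N\}$ \emph{rough} if $v_\q(\alpha+n)>0$ for some $\q$ lying above a rational prime $q>N/T$, and \emph{smooth} otherwise.

\medskip

\textit{Step 1: there are at least $N/\log N$ rough integers.}

Suppose not. For each $\q$ above a prime $q\leqslant N/T$, choose a smooth integer $n_\q$ at which $v_\q(\alpha+n)$ is maximal among smooth $n$. Let $Y$ be the set of smooth integers different from all the $n_\q$. Put
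$$m:=|Y|,\qquad\beta:=\prod_{n\in Y}(\alpha+n).$$
We have used at most $d\,\pi(N)\leqslant2dN/\log N$ ideals, so for large $N$
\begin{equation}\label{eq:m}
m\geqslant N-(2d+2)\frac{N}{\log N}\geqslant\frac N2.
\end{equation}

We first bound $|\Nm\beta|$ from below. Fix $\sigma$. A disc containing $i$ integers has radius at least $(i-1)/2$. Hence the $i$-th smallest of the numbers $|\sigma(\alpha)+n|$, $n\in Y$, is at least $\max\{1,(i-1)/2\}\geqslant i/3$. It follows that
$$|\Nm\beta|\geqslant(m!/3^m)^d\geqslant(m/9)^{md}.$$

Next we bound it from above. Let $\q$ lie above a prime $q\leqslant N/T$. The choice of $n_\q$ gives $v_\q(\alpha+n)\leqslant v_\q(n-n_\q)$ for all $n\in Y$. The product of the numbers $n-n_\q$ over $n\in Y$ divides $(n_\q-1)!\,(N-n_\q)!$, which divides $N!$. So $v_\q(\beta)\leqslant v_\q(N!)$. For all other prime ideals, $v_\q(\beta)\leqslant0$ by smoothness. The exponent of $q$ in $N!$ is at most $N/(q-1)$, and Mertens' theorem yields
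$$|\Nm\beta|\leqslant\prod_{q\leqslant N/T}q^{dN/(q-1)}\leqslant(CN/T)^{dN}$$
with an absolute constant $C$.

Comparing the two bounds and using \eqref{eq:m}, we find
$$N\log\frac{CN}{T}\geqslant m\log\frac m9\geqslant N\log\frac N{18}-(2d+2)N.$$
This is false for $T:=19Ce^{2d+2}$, which completes the first step.

\medskip

\textit{Step 2: choice of $X$.}

Take a rough integer $n_1$ and an ideal $\q_1$, above a prime $q_1>N/T$, with $v_{\q_1}(\alpha+n_1)>0$. Remove the rough integers congruent to $n_1$ modulo $q_1$. There are at most $T+1$ of them, and every remaining $n$ satisfies $v_{\q_1}(\alpha+n)=0$. Repeat this with the remaining rough integers for as long as possible.

We obtain $n_1,\dots,n_r$ and $\q_1,\dots,\q_r$ with $r\geqslant N/((T+1)\log N)$. The matrix $\big(v_{\q_i}(\alpha+n_j)\big)_{i,j\leqslant r}$ is triangular with non-zero diagonal entries. Hence $X:=\{n_1,\dots,n_r\}$ has the required property.
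\end{proof}

\section{On inequality $|\A_N|\gg N^{1-\eps}$}

The use of graphs without short cycles in multiplicative problems goes back to Erd\H{o}s \cite{Erdos}.

\begin{proof}[Proof of Theorem \ref{thm:values}]
We may assume that $N$ is large in terms of $k$. There is an algebraic number $\alpha$ of degree less than $k$ satisfying \eqref{eq:lift}. If $N\leqslant c_kp^{1/(k^2-1)}$, it is given by Lemma \ref{lem:lift}. If $L=0$ and $N<p^{1/k}$, we take $\alpha=0$, since both products in the congruence are then positive integers below $p$. Take the set $X$ from Lemma \ref{lem:independent} and remove the element $1$ if it is present. We still have $|X|\gg_kN/\log N$.

Form a bipartite graph whose left and right parts are two copies of $\A_N$. For each $n\in X$, join $(L+n-1)!$ on the left to $(L+n)!$ on the right. The right endpoint of this edge divided by its left endpoint is $L+n$ modulo $p$. In particular, the $|X|$ edges are distinct.

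Suppose that the graph has a cycle of length $2s\leqslant2k$. Let its consecutive edges correspond to the distinct elements $u_1,v_1,\dots,u_s,v_s$ of $X$. The edges $u_1,\dots,u_s$ cover each vertex of the cycle exactly once, and so do the edges $v_1,\dots,v_s$. Consequently
$$\prod_{i=1}^s(L+u_i)\equiv\prod_{i=1}^s(L+v_i)\pmod p,$$
as each side is the product of the right vertices of the cycle divided by the product of its left vertices. By \eqref{eq:lift}, we get $\prod(\alpha+u_i)=\prod(\alpha+v_i)$. This contradicts the choice of $X$.

So there is no such cycle, and Lemma \ref{lem:moore} gives
$$\frac{N}{\log N}\ll_k|X|\leqslant2\,(2|\A_N|)^{1+1/k}.\qedhere$$
\end{proof}

\section{On congruence $n_1!\cdots n_k!\equiv a\pmod p$}

For $a\in\F_p^*$, let $R_k(a)$ be the number of solutions of this congruence with $n_1,\dots,n_k\in\I$. By orthogonality,
\begin{equation}\label{eq:R}
R_k(a)-\frac{N^k}{p-1}=\frac1{p-1}\sum_{\chi\neq\chi_0}\overline{\chi}(a)S(\chi)^k.
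\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:five}]
For $k\geqslant5$, Lemma \ref{lem:moments} implies
$$M_k\ll_k\Big(\frac{p^{\theta_k}}{N}\Big)^{\gamma_k}(\log p)^k,$$
where $\gamma_5=41/28$, $\gamma_6=25/14$, and $\gamma_k=k/4$ for $k\geqslant7$. All these exponents exceed $1$, so
\begin{equation}\label{eq:small}
M_k\ll_{k,\eps}p^{-\eps}\qquad\text{for }N\geqslant p^{\theta_k+\eps}.
\end{equation}
The right side of \eqref{eq:R} is at most $M_kN^k/(p-1)$ in absolute value, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Parseval's identity applied to \eqref{eq:R} gives
$$\sum_{a\in\F_p^*}\Big(R_k(a)-\frac{N^k}{p-1}\Big)^2=\frac{N^{2k}}{p-1}\,M_{2k}.$$
Take $k=3$. Each $a$ with $R_3(a)=0$ contributes $N^6/(p-1)^2$ to the left side, so there are at most $(p-1)M_6$ such classes. By \eqref{eq:small}, this is $O_\eps(p^{1-\eps})$ when $N\geqslant p^{22/25+\eps}$.

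Now take $k=2$. We get $\sum_aR_2(a)^2=N^4(1+M_4)/(p-1)$, while $\sum_aR_2(a)=N^2$. The Cauchy--Schwarz inequality and Lemma \ref{lem:moments}, together with $B_4\geqslant1$, give
$$|\A_N\A_N|\geqslant\frac{p-1}{1+M_4}\gg N^{8/7}p^{-2/7}(\log p)^{-3}.\qedhere$$
\end{proof}

\end{document}
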